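\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\rt}{\mathbf 0}

\begin{document}

\title{A short proof of the phase transition\\ and its asymptotics for the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the frog model with death, random walkers wake the sleeping particles
they meet, and survive each step with probability~$p$. Alves, Machado and
Popov proved that this model has a phase transition on $\Z^d$, $d\ge2$,
and on regular trees, and that the critical parameter tends to
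$1/(1+\E\eta)$ as $d\to\infty$, where $\eta$ is the number of particles
per site. We give a short proof of these results under the original
hypotheses. One block criterion yields both survival for $p$ near~$1$ and
the sharp limit, on lattices and trees at once. For the limit, the
criterion is checked using only the law of large numbers and a union bound.
\end{abstract}

\section{Introduction and results}

Put a random number of particles on each site of a rooted graph. Those at
the root are active and the others are asleep. In each unit of time, an
active particle dies with probability $1-p$, and otherwise moves to a
uniformly chosen neighbor and activates the particles sleeping there. This
is the frog model with death, and the question is whether the activity can
last forever.

The model without death goes back to Telcs and Wormald~\cite{TW}. The phase
transition in~$p$, and its location in high dimension, were found by Alves,
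Machado and Popov~\cite{AMP}. On trees, explicit bounds on the critical
parameter have since been obtained from embedded branching processes
\cite{LMP,LU,GP}. Angel et al.~\cite{ARHS} study a variant with
deterministic lifetimes on transitive graphs. The purpose of this note is
to simplify the proof of the phase transition and of the asymptotics, that
is, of Theorems~1.1--1.8 in the arXiv version of~\cite{AMP}. The further
results of that paper on recurrence are not considered.

Here is the formal setting. The graph $\G$ is either $\Z^d$ or the regular
tree $\T_d$ of degree $d\ge3$. Its root is $\rt$ and its degree is $D$, so
that $D=2d$ or $D=d$. The initial particle numbers $\eta(x)$, $x\in\G$, are
independent copies of a nonnegative integer random variable~$\eta$, and we
always assume $\Prob[\eta\ge1]>0$. Once activated, a particle follows a
simple random walk (SRW) for a random number of jumps, which is at
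least~$n$ with probability~$p^n$. All particle numbers, walks and numbers
of jumps are independent.

\begin{defn}
The process \emph{survives} if active particles are present at all times,
and \emph{dies out} otherwise. The critical parameter $p_c(\G,\eta)$ is the
infimum of those $p\in[0,1]$ for which survival has positive probability.
\end{defn}

The survival probability is nondecreasing in $p$ and positive at $p=1$.
From now on $0<p<1$. As in~\cite{AMP}, we view the model as oriented
percolation. Let $\R_x$ consist of $x$ and the sites that the particles
from~$x$ visit if they are activated. These sets are finite and
independent. Draw an arrow $x\to y$ when $y\in\R_x$, and let $\C(x)$ be the
set of sites that can be reached from $x$ along arrows. The sites that are
ever activated are those of $\C(\rt)$. Lifetimes are finite, and only
finitely many sites are activated in finite time, so the process survives
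if and only if $\C(\rt)$ is infinite. This gives the usual first moment
bound.

\begin{prop}\label{first}
If $m(p):=\E|\R_\rt\setminus\{\rt\}|<1$, then the process dies out a.s. In
particular, $p_c(\G,\eta)\ge(1+\E\eta)^{-1}$ when $\E\eta<\infty$.
\end{prop}

\begin{proof}
For distinct sites $\rt=x_0,x_1,\dots,x_n$, the events $\{x_i\to x_{i+1}\}$
are independent. Summing over all such sequences gives
$\E|\C(\rt)|\le\sum_{n\ge0}m(p)^n<\infty$. A particle makes $p/(1-p)$ jumps
on average, so $m(p)\le p\,\E\eta/(1-p)$. This is less than~$1$ when
$p(1+\E\eta)<1$.
\end{proof}

We now state the results, all of which are due to~\cite{AMP}. They are
proved in Section~\ref{proofs}.

\subsection{Extinction and survival of the process}

The first two theorems together give the phase transition.

\begin{thm}\label{ext}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $\E\log(\eta\vee1)<\infty$, then $p_c(\Z,\eta)=1$.
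\item[\rm(ii)] If $\E\eta^\delta<\infty$ for some $\delta>0$, then
$p_c(\T_d,\eta)>0$.
\item[\rm(iii)] If $\E[(\log(\eta\vee1))^d]<\infty$, then
$p_c(\Z^d,\eta)>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{surv}
For $\G=\Z^d$, $d\ge2$, and for $\G=\T_d$, $d\ge3$, we have
$p_c(\G,\eta)<1$.
\end{thm}

On trees, the moment condition in Theorem~\ref{ext} is also necessary.

\begin{thm}\label{heavy}
If $\eta$ has no finite moment of positive order, then $p_c(\T_d,\eta)=0$.
\end{thm}

\subsection{Asymptotics for $p_c$}

The bound of Proposition~\ref{first} is sharp when the degree is large.

\begin{thm}\label{lim}
With the convention $1/\infty=0$,
\[
\lim_{d\to\infty}p_c(\Z^d,\eta)=\lim_{d\to\infty}p_c(\T_d,\eta)
=\frac1{1+\E\eta}.
\]
\end{thm}

The lattice case of Theorem~\ref{lim} is the hardest of these results. The
proof in~\cite{AMP} truncates $\eta$ and follows the process for $\sqrt d$
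generations in $\{-1,0,1\}^d$. It analyzes which sites compete for the same
neighbors, and controls this competition by a large deviation estimate. The
resulting exponentially many particles are used to cover a planar square,
and a comparison theorem for projected percolation models completes the
argument. The same $\sqrt d$-step construction appears in D\"obler et
al.~\cite[Lemma~3.7]{DGHPW}, and we know of no other proof for~$\Z^d$.

We avoid these steps by changing the projection. Instead of keeping two
coordinates, we keep the sums of two groups of coordinates, each group
holding a small fixed fraction of them. A jump then stays in its fiber with
probability close to~$1$, but enters each adjacent fiber with probability
bounded away from~$0$. So a number of moves \emph{independent of $d$} is
enough to pass the activity on. In boundedly many moves a repeated site has
probability $O(1/d)$, whatever the geometry of the graph. Trees admit the
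same kind of projection, and the same block criterion proves
Theorem~\ref{surv}. It thus replaces the four constructions used
in~\cite{AMP} for Theorems~\ref{surv} and~\ref{lim}.

The general tools are not new. Testing blocks one after another from random
seeds is the dynamic renormalization of Grimmett and Marstrand~\cite{GM}.
Mean-field limits were derived from a finite-time branching approximation
and planar percolation by Bramson, Durrett and Swindle~\cite{BDS} and by
Penrose~\cite{Pen}. The latter paper, which projects high-dimensional
continuum percolation to the plane, is the closest in strategy to ours.
Grouping the lattice directions is a known device in Bernoulli percolation
(see e.g.~\cite{GPS}), as is encoding an exploration by a random walk (see
e.g.~\cite{Karp}). Block events that involve only the particles born in the
block occur in \cite{AMP,DGHPW}. The use of planar recurrence in
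Theorem~\ref{surv} comes from~\cite{AMP}. So do the ideas behind
Theorems~\ref{ext} and~\ref{heavy}, where we only shorten the computations.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

Besides the strong law of large numbers, the ergodic theorem and the
survival criterion for Galton--Watson processes, we use two classical facts.
\begin{itemize}
\item There is $\rho\in(0,1)$ such that, if the points of $\Z^2$ are open
independently with probability $\rho$, then the open cluster of the origin
is infinite with positive probability (Peierls' argument; see
\cite[Chapter~1]{Gri}). We fix such a~$\rho$.
\item SRW on any infinite connected subgraph of $\Z^2$ is recurrent
(P\'olya's theorem and Rayleigh's principle; see \cite[Chapter~2]{LP}).
\end{itemize}
Let $U$ be the set of the four unit vectors of $\Z^2$.

\begin{lem}\label{proj}
For every integer $k$ with $0\le4k\le D$ there is a map $\pi:\G\to\Z^2$,
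with $\pi(\rt)=0$, such that each site $x$ has exactly $k$ neighbors with
label $\pi(x)+e$ for each $e\in U$, and $D-4k$ neighbors with
label~$\pi(x)$.
\end{lem}

\begin{proof}
On $\Z^d$ take
\[
\pi(x)=\big(x^{(1)}+\dots+x^{(k)},\ x^{(k+1)}+\dots+x^{(2k)}\big).
\]
On $\T_d$ assign the labels outwards from the root. The rule is symmetric,
so the parent of a newly labeled site $x$ carries one of the $D$ labels
prescribed for the neighbors of~$x$. Give the other $D-1$ to the children
of~$x$.
\end{proof}

Suppose now that the sites of $\G$ are partitioned into \emph{blocks}
$B_z$, $z\in\Z^2$. For a finite set $S\subset B_z$, let $\C_z(S)$ be the
set of sites that can be reached from $S$ using only arrows that start
in~$B_z$. Call $S$ \emph{good} if
\[
|\C_z(S)\cap B_{z+e}|\ge|S|\qquad\text{for all }e\in U,
\]
and let $g(S)$ be the probability of this event. The event depends only on
$(\R_x)_{x\in B_z}$.

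\begin{lem}\label{block}
Suppose that, for some integer $K$ with $1\le K\le|B_0|$, every $K$-element
subset $S$ of every block satisfies $g(S)\ge\rho$. Then the process
survives with positive probability.
\end{lem}

\begin{proof}
We give \emph{seeds} $S_z\subset B_z$ of size $K$ to some points
$z\in\Z^2$, starting with a fixed seed $S_0$. As long as there is an
untested point with a seed, take the first such $z$ in a fixed enumeration
of $\Z^2$ and test it as follows. Reveal $(\R_x)_{x\in B_z}$. Declare $z$
open if $S_z$ is good and an independent coin, with success probability
$\rho/g(S_z)$, succeeds. In that case give each neighbor $z+e$ that has no
seed yet the first $K$ sites of $\C_z(S_z)\cap B_{z+e}$, in a fixed
enumeration of~$\G$.

Both $z$ and $S_z$ are determined by the earlier tests, which involved only
other blocks. Given those tests, $z$ is therefore open with probability
exactly~$\rho$. So the procedure has the law of the exploration of the
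cluster of the origin in site percolation with parameter~$\rho$, and with
positive probability it never stops. The seeds are disjoint and, by
induction, contained in $\bigcup_{x\in S_0}\C(x)$. Hence
$\Prob[|\C(x)|=\infty]>0$ for some $x\in S_0$. As $\G$ is transitive, the
same holds for $x=\rt$.
\end{proof}

\subsection{Extinction and survival}

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $r_x$ be the largest number of jumps of a particle from $x$, with
$r_x=0$ if $\eta(x)=0$. Then
$\Prob[r_x\ge n]\le u_n(p):=\E\min(1,\eta p^n)$. If $s_n$ is the number of
sites at distance $n$ from the root, it follows that
\begin{equation}\label{series}
m(p)\le\sum_{n\ge1}s_nu_n(p).
\end{equation}
Each $u_n(p)$ decreases to $0$ as $p\downarrow0$. By dominated convergence
and Proposition~\ref{first}, we have $p_c>0$ as soon as the series
converges for one $p>0$.

On $\T_d$ we may assume $\delta\le1$. Then
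$s_nu_n(p)\le d^np^{n\delta}\,\E\eta^\delta$, which proves~(ii). On $\Z^d$
put $L=2\log(\eta\vee1)/\log(1/p)$. Then $s_n=O(n^{d-1})$,
\[
u_n(p)\le p^{n/2}+\Prob[L\ge n],\qquad\text{and}\qquad
\sum_{n\ge1}n^{d-1}\Prob[L\ge n]\le\E L^d<\infty.
\]
So the series in \eqref{series} converges for every $p<1$, which
proves~(iii).

For (i), fix $p<1$, and call $y\in\Z$ a barrier if $r_x<|x-y|$ for all
$x\ne y$. This event has probability $\prod_{n\ge1}\Prob[r_\rt<n]^2$. The
product is positive, because $\Prob[r_\rt=0]>0$ and, as just shown,
$\sum_n\Prob[r_\rt\ge n]<\infty$. By the ergodic theorem there are a.s.\
barriers on both sides of the root, and $\C(\rt)$ lies between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surv}]
If $D\ge4$, take $\pi$ from Lemma~\ref{proj} with $k=1$. It maps SRW on
$\G$ to SRW on $\Z^2$ with holding probability $1-4/D$. For $\T_3$ use the
hexagonal lattice, obtained from $\Z^2$ by deleting the edges from $(i,j)$
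to $(i,j+1)$ with $i+j$ odd. Label $\T_3$ outwards from the root so that
the three neighbors of each $x$ are mapped to the three neighbors of
$\pi(x)$ in this lattice. In both cases the projected walk is an
irreducible recurrent Markov chain on $\Z^2$, whose transition
probabilities are invariant under translation by $2\Z^2$.

Choose an even $K$ with $q:=1-\Prob[\eta=0]^K>\rho$. Put
$Q_z=Kz+\{0,\dots,K-1\}^2$ and $B_z=\pi^{-1}(Q_z)$. Since $\pi$ is onto,
$|B_0|\ge K$. For SRW started at $x\in B_z$, let $\tau_x$ be the time its
projection needs to visit all points of the four squares $Q_{z+e}$,
$e\in U$. By recurrence $\tau_x<\infty$ a.s. Its law depends only on
$\pi(x)-Kz$, which takes finitely many values. Therefore
\[
h(p):=\min_x\E p^{\tau_x}\longrightarrow1\qquad\text{as }p\uparrow1.
\]
A set $S\subset B_z$ of size $K$ initially holds a particle with
probability~$q$. Given the particle numbers, the first such particle visits
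at least $K^2$ sites of every $B_{z+e}$ with probability at least $h(p)$.
So $g(S)\ge qh(p)$, and Lemma~\ref{block} applies for $p$ close to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heavy}]
Suppose that the process dies out a.s.\ for some $p>0$, and put $b=d/p$. A
particle from $x$ visits a given site $y$ at distance $n\ge1$ with
probability at least $b^{-n}$. Hence
$\Prob[x\to y]\ge\frac12\Prob[\eta\ge b^n]$. Fix a binary subtree of
$\T_d$ rooted at $\rt$, and keep only the arrows from its sites to their
$2^n$ descendants $n$ generations below. The sites reached from $\rt$ form
a Galton--Watson process with mean offspring at least
$2^{n-1}\Prob[\eta\ge b^n]$. This mean cannot exceed~$1$. Thus, for
$\delta>0$ with $b^\delta<2$,
\[
\E\eta^\delta\le\sum_{n\ge0}b^{(n+1)\delta}\,\Prob[\eta\ge b^n]
\le\sum_{n\ge0}b^{(n+1)\delta}\,2^{1-n}<\infty,
\]
contrary to the hypothesis.
\end{proof}

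\subsection{Asymptotics for the critical parameter}

\begin{proof}[Proof of Theorem~\ref{lim}]
Fix $p<1$ with $p(1+\E\eta)>1$. By Proposition~\ref{first}, it suffices to
check the hypothesis of Lemma~\ref{block} for all large~$D$.

We first choose constants that do not depend on the graph. For
$a\in[0,1/4]$, let $\Prob_a$ be a law under which the variables
$\sigma_t,\eta_t,\eta'_t$, $t\ge1$, are independent, $\eta_t$ and $\eta'_t$
are copies of $\eta$, and
\[
\sigma_t=
\begin{cases}
\dagger&\text{with probability }1-p,\\
0&\text{with probability }p(1-4a),\\
e&\text{with probability }pa,\text{ for each }e\in U.
\end{cases}
\]
The three cases will stand for a death, a jump within a block, and a jump
to an adjacent block. For $t\ge0$ put
\[
W_t=\sum_{s=1}^t\big((1+\eta_s)\mathbf 1_{\{\sigma_s=0\}}-1\big),
\qquad Z_t=\eta'_1+\dots+\eta'_K+W_t .
\]
Choose $\alpha\in(0,1/4)$ with $p(1-4\alpha)(1+\E\eta)>1$. Under
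$\Prob_\alpha$ the increments of $W$ have positive, possibly infinite,
mean. So $\inf_tW_t>-\infty$ a.s., by the strong law of large numbers.
Since $\eta'_1+\dots+\eta'_K\to\infty$ a.s.\ as $K\to\infty$, we can fix
$K$ with $\Prob_\alpha[Z_t>0\text{ for all }t\ge0]>\rho$. Each $e\in U$
a.s.\ occurs infinitely often among the $\sigma_t$. We can therefore fix
$N$ such that the event
\[
A=\left\{
\begin{array}{c}
Z_t>0\text{ for }0\le t<N,\text{ and each }e\in U\\
\text{occurs at least $K$ times among }\sigma_1,\dots,\sigma_N
\end{array}\right\}
\]
satisfies $\Prob_\alpha[A]>\rho$. Conditioning on
$\sigma_1,\dots,\sigma_N$ shows that $\Prob_a[A]$ is a polynomial in~$a$.

Now take $\pi$ from Lemma~\ref{proj} with $k=\lfloor\alpha D\rfloor$, and
let $B_z=\pi^{-1}(z)$. We claim that every $S\subset B_z$ of size $K$
satisfies
\begin{equation}\label{key}
g(S)\ge\Prob_{k/D}[A]-\frac{N(K+N)}{D}.
\end{equation}
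This implies the theorem, because as $D\to\infty$ the right-hand side tends
to $\Prob_\alpha[A]>\rho$, and $|B_0|\ge D-4k\to\infty$.

To prove \eqref{key}, we explore $\C_z(S)$ one move at a time. Mark the
sites of~$S$, call their particle numbers $\eta'_1,\dots,\eta'_K$, and put
their particles in a \emph{pool}. At step $t=1,\dots,N$, stop if the pool
is empty. Otherwise reveal the next move of its first particle, in some
fixed ordering of all particles. If the particle dies, set
$\sigma_t=\dagger$ and remove it from the pool. If it jumps to a site $y$,
set $\sigma_t=\pi(y)-z$ and proceed as follows.
\begin{itemize}
\item If $y$ is already marked, declare a \emph{collision} and stop.
\item If $y$ is unmarked and $y\notin B_z$, mark $y$ and remove the
particle from the pool.
\item If $y$ is unmarked and $y\in B_z$, mark $y$, keep the particle, and
add to the pool the $\eta_t:=\eta(y)$ particles from~$y$.
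\end{itemize}
Any $\sigma_t$ or $\eta_t$ that these rules leave undefined is drawn
independently with its law under $\Prob_{k/D}$.

The particles in the pool are always located in $B_z$, their lifetimes are
memoryless, and nothing has been revealed about the particles from unmarked
sites. By Lemma~\ref{proj}, the conditional law of $(\sigma_t,\eta_t)$
given the past is therefore its law under $\Prob_{k/D}$. So $A$ has
probability $\Prob_{k/D}[A]$. Moreover, a jump is uniform on $D$ sites, of
which at most $K+N$ are marked. So a collision occurs with probability at
most $N(K+N)/D$.

Suppose that $A$ occurs and there is no collision. By induction, the pool
holds $Z_t$ particles after step~$t$, and all $N$ steps are carried out.
The jumps land at distinct sites, at least $K$ of them in each $B_{z+e}$.
Every particle used comes from a previously marked site of $B_z$, so all
marked sites belong to $\C_z(S)$. Hence $S$ is good, which
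proves~\eqref{key}.
\end{proof}

\end{document}
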